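\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\soc}{\mathrm{sc}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\HR}{\mathrm{HR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{A $6/5$-Approximation for Strategyproof Facility Location on a Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider randomized mechanisms that place one facility on a cycle, are strategyproof in expectation, and aim to minimize the total distance to $n$ agents. We give such a mechanism with approximation ratio at most $6/5$ for every $n\ge3$, odd or even. Rogowski and Dziubi\'nski obtained $7/4$ for odd $n$, and Chan, Lin and Wang later obtained $3/2$ for all $n$. Our mechanism samples three reports whose ranks are evenly spaced around the cycle. If they lie on a semicircle, it selects the middle one. Otherwise it randomizes among them with harmonic weights. The analysis is nearly tight: on a profile with $21$ agents the ratio exceeds $1.188$.
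\end{abstract}

\noindent\textbf{Keywords:} Facility Location, Strategyproof Mechanisms, Social Cost, Cycle

\section{Introduction}

In a facility location problem, a planner selects one point of a metric space on behalf of $n$ agents. Each agent has an ideal point and pays her distance from it to the facility. The planner wants the sum of these distances, the social cost, to be small, but learns the ideal points only from the agents' reports. The selection rule should therefore be strategyproof: no agent should be able to bring the facility closer, in expectation, by lying. We study the case where the space is a cycle, as when a group chooses a site on a ring road or a time of day.

On a line, the median report is both strategyproof and optimal \citep{moulin}. On a cycle, every deterministic strategyproof onto mechanism is a dictatorship \citep{schummer}, and its social cost can be $n-1$ times the optimum. Randomization helps a great deal. In terms of the approximation ratio \citep{procaccia}, selecting a uniformly random report already guarantees $2-2/n$ \citep{alon}. The question is how far below $2$ one can go when the number of agents is arbitrary.

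\subsection{Related Work}

\citet{meir} introduced the Proportional Circle Distance (PCD) mechanism for odd $n$, and a quadratic variant with ratio $7/6$ for three agents. The ratio of PCD is $7-4\sqrt2\approx1.343$ for five agents \citep{farjoun}, but it tends to $2$ as $n$ grows. Our starting point is the theorem of \citet{rd25} that an even mixture of PCD and the random dictator has ratio at most $7/4$ for odd $n$. They conjectured the bound $3/2$ for this mixture and observed that it satisfies no smaller bound for all odd $n$. As reported in \citet{rd26}, a ratio of $3/2$ for every $n\ge3$ was then established by \citet{chan}. This is the best published bound for general $n$ that we know of.

\citet{rd26} use computer search and exact verification to place the optimal ratio for three agents in $[1.0591,\,1.10747]$. They also report a numerical upper bound of about $1.0723$. Their search is restricted to \emph{strongly strategyproof} mechanisms, a notion that is central to our construction as well.

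Several of our ingredients have precedents. Meir's three-agent mechanisms weight each report by a function of the arc facing it. We do the same, with a different function. Probabilities inversely proportional to distances were used by \citet{escoffier} to locate many facilities. Random order statistics on a line are studied by \citet{aziz}, and drawing evenly spaced ranks is classical systematic sampling \citep{madow}. Writing a metric as an integral of cuts is also standard \citep{deza}.

\subsection{Our contribution}

We lower the upper bound to $6/5$ for every $n\ge 3$. To our knowledge, this improves on all published bounds for every $n\ge4$.

The mechanism has two parts. The first is a strongly strategyproof rule for three agents which, unlike PCD, returns the exact median whenever the reports lie on a semicircle. The second is a reduction from $n$ agents to three, by sampling evenly spaced ranks, which preserves strong strategyproofness. To bound the social cost we cut the cycle along each of its diameters. The harmonic weights allow us to eliminate all lengths by the Cauchy--Schwarz inequality, and the remaining inequalities can be checked by hand.

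The worst-case ratio of the mechanism over all $n$ lies between $1.188$ and $1.2$. We do not determine the optimal ratio among all strategyproof mechanisms.

\section{Preliminaries}

Let $N=\{1,\dots,n\}$, with $n\ge3$, be the set of agents. The \emph{cycle} is $G=\mathbb R/2\mathbb Z$, so a semicircle has length $1$ and the antipode of $v$ is $v\pm1$. Coordinates increase clockwise. The distance $d(v,w)$ is the length of a shortest arc between $v$ and $w$. We write $x_+=\max\{x,0\}$, and $\ind{\cdot}$ denotes an indicator.

A \emph{profile} is a tuple $b\in G^N$. A \emph{lottery} $l$ is a finitely supported probability distribution on $G$, and points are identified with degenerate lotteries. The \emph{cost} at an ideal point $v$, the \emph{social cost} and the \emph{optimal cost} are
\[
c_v(l)=\E_{Y\sim l}[d(v,Y)],\qquad
\soc_b(l)=\sum_{i\in N}c_{b_i}(l),\qquad
\opt_b=\min_{v\in G}\soc_b(v).
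\]
A \emph{mechanism} $M$ assigns a lottery $M(b)$ to each profile $b$.

\subsection{Common Mechanism Properties}

Let $b[i\to w]$ be the profile $b$ with the report of agent $i$ replaced by $w$.

\begin{definition}
A mechanism $M$ is \emph{strategyproof (SP)} if $c_{b_i}(M(b))\le c_{b_i}(M(b[i\to w]))$ for all $b$, $i$ and $w$. It is \emph{strongly strategyproof} \citep{rd26} if $c_{b_i}(M(b[i\to w]))$ is nondecreasing as $w$ moves away from $b_i$ along any shortest arc.
\end{definition}

The second property implies the first. A mechanism is \emph{anonymous} if it is invariant under permutations of the agents, \emph{neutral} if it commutes with rotations and reflections of $G$, and \emph{peaks-only} if it always selects a reported point. Its \emph{approximation ratio} is the least $\rho$ such that $\soc_b(M(b))\le\rho\cdot\opt_b$ for all $b$.

\section{Analysis}

Our main result is the following.

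\begin{theorem}\label{thm:main}
For every $n\ge3$ there is a strategyproof mechanism for $n$ agents on the cycle with approximation ratio at most $6/5$. The mechanism is also strongly strategyproof, anonymous, neutral and peaks-only.
\end{theorem}

\begin{remark}
Rescaling the cycle multiplies all costs by the same factor, so the theorem holds for cycles of any length.
\end{remark}

We first define the rule for three points. A \emph{triple} $T=(t_1,t_2,t_3)$ consists of three points in clockwise order, represented by real numbers $t_1\le t_2\le t_3\le t_1+2$. The \emph{leg} of a point is $1$ minus the length of the arc facing it:
\[
\lambda_1=1-(t_3-t_2),\qquad
\lambda_2=1-(t_1+2-t_3),\qquad
\lambda_3=1-(t_2-t_1).
\]
The legs sum to $1$. We call $T$ \emph{spread} if all three legs are positive, and \emph{flat} otherwise.

If $\lambda_j\le0$, then the three points lie on an arc of length $1+\lambda_j\le1$, with $t_j$ in the middle. We then call $t_j$ the \emph{median} of $T$. If two legs $\lambda_i,\lambda_j$ are nonpositive, the third is at least $1$, which forces $t_i$ and $t_j$ to coincide in $G$. Thus the median of a flat triple is well defined.

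\begin{definition}
The \emph{harmonic rule} $\HR$ selects the median of a flat triple. On a spread triple it selects $t_j$ with probability
\[
p_j=\frac{H}{\lambda_j},\qquad\text{where}\qquad
H=\Bigl(\frac1{\lambda_1}+\frac1{\lambda_2}+\frac1{\lambda_3}\Bigr)^{-1}.
\]
\end{definition}

In a spread triple, $d(t_i,t_j)=\lambda_i+\lambda_j$ for $i\ne j$. Consequently,
\begin{equation}\label{eq:own}
c_{t_i}(\HR(T))=\sum_{j\ne i}p_j(\lambda_i+\lambda_j)=(1-p_i)\lambda_i+2H=\lambda_i+H.
\end{equation}

\begin{definition}
The \emph{Harmonic Thirds} mechanism $\HT$ acts on a profile as follows.
\begin{enumerate}
\item Take three copies of each report and sort them as $0\le z_1\le\dots\le z_{3n}<2$.
\item Draw $i$ uniformly from $\{1,\dots,n\}$ and let $T=(z_i,z_{i+n},z_{i+2n})$.
\item Select a point according to $\HR(T)$.
\end{enumerate}
\end{definition}

Extend the sorted list to all integer indices by $z_{i+3n}=z_i+2$. The $n$ possible triples are then the residue classes of indices modulo $n$. They depend neither on the choice of the origin nor on the orientation of the cycle. Since $\HR$ treats the three points symmetrically, we have the following.

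\begin{observation}\label{obs:sym}
The mechanism $\HT$ is anonymous, neutral and peaks-only.
\end{observation}

Section~\ref{sec:sp} proves strategyproofness. Section~\ref{sec:cuts} writes the social cost as an integral over diameters, with a correction term for each spread triple. Section~\ref{sec:est} bounds the corrections, and Section~\ref{sec:proof} combines these steps.

\subsection{Strategyproofness}\label{sec:sp}

\begin{lemma}\label{lem:mono}
Fix $v\in G$ and two points of a triple $T$. Let the third point move continuously in one direction, staying between its two neighbors, so that its distance from $v$ increases. Then $c_v(\HR(T))$ does not decrease.
\end{lemma}

\begin{proof}
We first note that $c_v(\HR(T))$ is continuous in $T$. This is clear on the spread triples and on each closed set $\{\lambda_j\le0\}$. If spread triples converge to a flat one, then $H\le\min_j\lambda_j\to0$. Hence $p_j\to0$ whenever $\lambda_j$ has a positive limit, and the remaining points converge to the median.

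By symmetry, suppose that $t_2$ moves clockwise at unit speed. Then $\lambda_1'=1$, $\lambda_2'=0$, $\lambda_3'=-1$, and $v$ lies in the semicircle $[t_2-1,t_2]$. The motion splits into finitely many intervals on which the signs of the legs are constant. By continuity, it suffices to treat each of them. While $T$ is flat, the outcome is either a fixed point or $t_2$, so the cost does not decrease.

While $T$ is spread, the derivative of the cost is
\[
p_2+J(v),\qquad\text{where}\qquad J(w)=\sum_j p_j'\,d(w,t_j).
\]
Since $\sum_jp_j'=0$ and $d(w-1,t)=1-d(w,t)$, we have $J(w-1)=-J(w)$. The function $J$ is piecewise linear, with breakpoints only at the $t_j$ and their antipodes. In $[t_2-1,t_2]$ these points are $t_2-1$, $t_1$, $t_3-1$ and $t_2$. It is enough to check $p_2+J\ge0$ at these four points.

We have $H'=p_1^2-p_3^2\in[-1,1]$. Differentiating \eqref{eq:own} for $i=1,2,3$ gives
\[
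J(t_1)+p_2=1+H',\qquad J(t_2)+p_1-p_3=H',\qquad J(t_3)-p_2=-1+H'.
\]
The first identity settles $t_1$. The third gives $p_2+J(t_3-1)=1-H'\ge0$. The second gives
\[
J(t_2)=(p_1-p_3)(p_1+p_3-1)=-p_2(p_1-p_3).
\]
Thus $|J(t_2)|\le p_2$, which settles both $t_2$ and $t_2-1$.
\end{proof}

\begin{lemma}\label{lem:sp}
The mechanism $\HT$ is strongly strategyproof.
\end{lemma}

\begin{proof}
Move the report of an agent away from her ideal point $v$ along a shortest arc. Divide the motion into finitely many closed pieces at the reports of the other agents. On each piece, her three copies can be kept at the same three consecutive indices of the periodic list $(z_i)$. As $n\ge3$, they belong to three different triples. In each of these triples, one point moves away from $v$ between two fixed neighbors. All other triples are unchanged. By Lemma~\ref{lem:mono}, her cost is nondecreasing on the piece. The triples depend only on the sorted positions, so the order of tied copies at the endpoints of the pieces is immaterial.
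\end{proof}

\subsection{Cuts along diameters}\label{sec:cuts}

Fix a profile $b$. We will compare $\soc_b(\HT(b))$ with $\soc_b(0)$. From now on, $T$ ranges over the $n$ triples that $\HT$ can draw, and $\E_T$ denotes the average over them. Let
\[
q=\Pr[T\text{ is spread}].
\]

For $\theta\in(0,1)$, let $\chi_\theta$ be the indicator of the open semicircle $(\theta,\theta+1)$. This is the side of the diameter through $\theta$ that does not contain $0$. The diameters separating two points are those that cross a shortest arc between them, so
\begin{equation}\label{eq:cut}
d(v,w)=\int_0^1|\chi_\theta(v)-\chi_\theta(w)|\,d\theta .
\end{equation}
We disregard the finitely many $\theta$ whose diameter passes through a report. Define
\[
k_T(\theta)=\sum_{j=1}^3\chi_\theta(t_j),\qquad
k(\theta)=\E_T[k_T(\theta)]=\frac3n\sum_{i\in N}\chi_\theta(b_i),\qquad
y_T(\theta)=\E_{Y\sim\HR(T)}[\chi_\theta(Y)].
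\]

\begin{lemma}\label{lem:cuts}
Every triple $T$ has the following properties.
\begin{enumerate}
\item[(i)] $k_T(\theta)\in\{\lfloor k(\theta)\rfloor,\lceil k(\theta)\rceil\}$.
\item[(ii)] If $\theta_1<\theta_2<\theta_3$, then $k_T(\theta_2)\le k_T(\theta_1)+k_T(\theta_3)$.
\item[(iii)] If $T$ is flat, then $y_T=\ind{k_T\ge2}$.
\item[(iv)] If $T$ is spread, then $k_T\in\{1,2\}$. Let $I_j$ be the set of $\theta$ whose diameter separates $t_j$ from the other two points. The sets $I_1,I_2,I_3$ partition $(0,1)$, the set $I_j$ has measure $\lambda_j$, and
\[
y_T=\ind{k_T\ge2}+(3-2k_T)\,p_j\qquad\text{on }I_j.
\]
\item[(v)] If $T$ is spread and $\theta_1<\theta_2<\theta_3$ lie in three different sets $I_j$, then $(k_T(\theta_1),k_T(\theta_2),k_T(\theta_3))$ is $(1,2,1)$ or $(2,1,2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The copies in the semicircle occupy $nk(\theta)$ consecutive indices. Such a block meets each residue class modulo $n$ either $\lfloor k(\theta)\rfloor$ or $\lceil k(\theta)\rceil$ times.

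(ii) For fixed $v$, the function $\theta\mapsto\chi_\theta(v)$ is monotone. It equals $\ind{\theta<v}$ for $v\in[0,1]$ and $\ind{\theta>v-1}$ for $v\in(1,2)$. Hence $\chi_{\theta_2}(v)\le\chi_{\theta_1}(v)+\chi_{\theta_3}(v)$, and we sum over the points of $T$.

(iii) A diameter cuts the arc of length at most $1$ spanned by $T$ at most once. The median is therefore on the side containing at least two points of $T$.

(iv) No semicircle contains a spread triple, so each diameter separates exactly one point from the other two. By \eqref{eq:cut}, $|I_i|+|I_j|=d(t_i,t_j)=\lambda_i+\lambda_j$ for all $i\ne j$. Thus $|I_j|=\lambda_j$. On $I_j$ we have $y_T=p_j$ if $k_T=1$, and $y_T=1-p_j$ if $k_T=2$.

(v) Consider the binary word with letters $k_T(\theta_i)-1$, $i=1,2,3$, which records the majority sides. Flipping its $i$th letter gives the word $\chi_{\theta_1}(t)\chi_{\theta_2}(t)\chi_{\theta_3}(t)$ of the point $t$ separated at $\theta_i$. This word is monotone, by the proof of (ii). However, each of $000,011,110$ is one flip away from $010$, and each of $111,100,001$ is one flip away from $101$. So the majority word must be $010$ or $101$.
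\end{proof}

By (iv), $k(\theta)\ge q$ for every $\theta$. By (i), $\Pr[k_T(\theta)\ge2]=\min\{1,(k(\theta)-1)_+\}$.

If the facility could follow the majority of $T$ across every diameter, the social cost would depend only on $k$. The \emph{correction}
\[
D_T=\int_0^1\bigl(y_T-\ind{k_T\ge2}\bigr)(3-2k)\,d\theta
\]
accounts for the departure from this. It vanishes for flat triples. The room available for the corrections is described by the function
\[
g(u)=u-5(3-2u)\min\{1,(u-1)_+\}=
\begin{cases}
u,&0\le u\le1,\\
1-4(u-1)+10(u-1)^2,&1\le u\le2,\\
11u-15,&2\le u\le3,
\end{cases}
\]
which is nonnegative on $[0,3]$.

\begin{lemma}\label{lem:identity}
We have
\[
\frac3n\Bigl(6\,\soc_b(0)-5\,\soc_b(\HT(b))\Bigr)=\int_0^1g(k(\theta))\,d\theta-5\,\E_T[D_T].
\]
\end{lemma}

\begin{proof}
Put $y=\E_T[y_T]$. By \eqref{eq:cut},
\[
\frac3n\,\soc_b(0)=\int_0^1k\,d\theta,\qquad
\frac3n\,\soc_b(\HT(b))=\int_0^1\bigl(k(1-y)+(3-k)y\bigr)\,d\theta .
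\]
The left-hand side in the lemma therefore equals $\int_0^1\bigl(k-5y(3-2k)\bigr)\,d\theta$. Now substitute
\[
y=\min\{1,(k-1)_+\}+\E_T\bigl[y_T-\ind{k_T\ge2}\bigr].\qedhere
\]
\end{proof}

\subsection{Estimating the corrections}\label{sec:est}

Assume in this subsection that $q>0$. We charge the correction of each spread triple to the diameters, so that the average charge to a diameter $\theta$ is at most $g(k(\theta))$. Put $s=\max\{\frac43-q,\frac12\}$ and define
\[
h_1(u)=\begin{cases}
\sqrt{u/q},&q\le u<1,\\[2pt]
\frac32\,(s+1-u)_+,&u\ge1,
\end{cases}
\qquad\qquad
h_2(u)=\frac32\,u-\frac7{12}.
\]
For a spread triple let $\eta_T(\theta)=h_{k_T(\theta)}(k(\theta))$, and for a flat triple let $\eta_T=0$. The charge of $T$ to $\theta$ is $\eta_T(\theta)^2$.

\begin{lemma}\label{lem:triple}
Every triple satisfies $5D_T\le\int_0^1\eta_T(\theta)^2\,d\theta$.
\end{lemma}

\begin{proof}
We may assume that $T$ is spread. Draw $\tau_j$ uniformly from $I_j$, independently for $j=1,2,3$, and put
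\[
\Phi=\sum_{j=1}^3\bigl(3-2k_T(\tau_j)\bigr)\bigl(3-2k(\tau_j)\bigr).
\]
Since $p_j|I_j|=H$ for every $j$, Lemma~\ref{lem:cuts}(iv) gives $D_T=H\cdot\E[\Phi]$. We claim that for every choice of the $\tau_j$,
\begin{equation}\label{eq:claim}
\sum_{j=1}^3\eta_T(\tau_j)\ge\frac53+\frac34\,\Phi .
\end{equation}
Given the claim, we obtain
\[
5H\Phi\le H\Bigl(\sum_j\eta_T(\tau_j)\Bigr)^2\le\sum_j\lambda_j\,\eta_T(\tau_j)^2 .
\]
The first inequality is trivial if $\Phi\le0$, and otherwise follows from $(\frac53+\frac34\Phi)^2\ge5\Phi$. The second is the Cauchy--Schwarz inequality, as $1/H=\sum_j1/\lambda_j$. Taking expectations proves the lemma.

It remains to prove \eqref{eq:claim}. Let $\psi(u)=h_1(u)+\frac32u$. The definition of $h_1$ gives
\begin{equation}\label{eq:psi}
\psi(u)\ge1+\tfrac32q\quad\text{for }q\le u<1,\qquad
\psi(u)\ge\max\bigl\{\tfrac72-\tfrac32q,\ \tfrac94\bigr\}\quad\text{for }u\ge1 .
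\end{equation}
Sort the $\tau_j$ as $\theta_1<\theta_2<\theta_3$ and write $u_i=k(\theta_i)\ge q$. By Lemma~\ref{lem:cuts}(v), the values of $k_T$ at these points follow one of two patterns.

\emph{Pattern $(2,1,2)$.} Here $\Phi=2(u_1+u_3-u_2)-3$, and the left-hand side of \eqref{eq:claim} is $h_2(u_1)+h_1(u_2)+h_2(u_3)$. The claim reduces to $\psi(u_2)\ge\frac7{12}$, which follows from \eqref{eq:psi}.

\emph{Pattern $(1,2,1)$.} Here $\Phi=3-2(u_1+u_3-u_2)$, and the left-hand side of \eqref{eq:claim} is $h_1(u_1)+h_2(u_2)+h_1(u_3)$. The claim reduces to
\[
\psi(u_1)+\psi(u_3)\ge\tfrac92 .
\]
This follows from \eqref{eq:psi} unless both $u_1$ and $u_3$ are smaller than $1$, so suppose that they are.

Since $k_T(\theta_2)=2$, Lemma~\ref{lem:cuts}(i) shows that $k_{T'}(\theta_2)\ge1$ for every triple $T'$. By Lemma~\ref{lem:cuts}(ii), $k_{T'}(\theta_1)+k_{T'}(\theta_3)\ge1$. This sum is at least $2$ when $T'$ is spread. Averaging over $T'$ gives
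\[
u_1+u_3\ge1+q.
\]
From $(1-u_1)(1-u_3)\ge0$ we then get $u_1u_3\ge q$. Hence $\sqrt{u_1}+\sqrt{u_3}\ge1+\sqrt q$, and
\[
\psi(u_1)+\psi(u_3)\ge\frac52+\frac1{\sqrt q}+\frac32\,q\ge\frac52+3\sqrt[3]{3/8}>\frac92 .
\]
The middle step is the AM--GM inequality for $\frac1{2\sqrt q},\frac1{2\sqrt q},\frac32q$.
\end{proof}

\begin{lemma}\label{lem:budget}
Every $\theta$ satisfies $\E_T[\eta_T(\theta)^2]\le g(k(\theta))$.
\end{lemma}

At a fixed diameter, the average charge depends only on $q$, $k(\theta)$ and the probability that $T$ is spread with $k_T(\theta)=2$. The AM--GM inequality removes the first parameter, and convexity removes the last. What remains are two cubic inequalities in one variable. The calculation is given in the appendix.

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
By Observation~\ref{obs:sym} and Lemma~\ref{lem:sp}, $\HT$ is anonymous, neutral, peaks-only and strongly strategyproof, and hence SP.

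Let $b$ be a profile. By neutrality we may rotate it so that $\opt_b=\soc_b(0)$. If $q=0$, all corrections vanish, and the right-hand side in Lemma~\ref{lem:identity} is nonnegative because $g\ge0$. If $q>0$, Lemmas~\ref{lem:triple} and~\ref{lem:budget} give
\[
5\,\E_T[D_T]\le\int_0^1\E_T[\eta_T(\theta)^2]\,d\theta\le\int_0^1g(k(\theta))\,d\theta,
\]
so it is again nonnegative. In both cases, $5\,\soc_b(\HT(b))\le6\,\opt_b$.
\end{proof}

\section{Tightness of the bound}

A sharper analysis of $\HT$ could lower the constant in Theorem~\ref{thm:main} by less than $0.012$.

\begin{proposition}\label{prop:tight}
For $n=21$, the approximation ratio of $\HT$ exceeds $1.188$.
\end{proposition}

\begin{proof}
Rescale the cycle to length $40$. Place $10,3,7,1$ agents at the points $0,13,28,33$, respectively. The social costs of these points are $130,255,170,165$.

Nine of the triples equal $(0,0,28)$ and have median $0$. Three equal $(0,28,33)$ and have median $33$. The other nine equal $(0,13,28)$. This triple is spread, with legs $5,8,7$ and probabilities $\frac{56}{131},\frac{35}{131},\frac{40}{131}$. The social cost of $\HT$ is therefore
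\[
130+\frac17\cdot35+\frac37\cdot\frac{35\cdot125+40\cdot40}{131}>154.5>1.188\cdot130.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:barrier}
Changing the weights on spread triples cannot help much either. Place the same four groups at $0,2,4,5$ on a cycle of length $6$. The social costs of these points are $21,37,27,26$. The spread triple is now equilateral, so every anonymous, neutral, peaks-only rule is uniform on it. If such a rule selects the median of flat triples and is used in place of $\HR$, the ratio is at least
\[
1+\frac1{21}\Bigl(\frac17\cdot5+\frac37\cdot\frac{22}3\Bigr)=\frac{58}{49}>1.183.
\]
\end{remark}

For three agents, $\HT$ coincides with $\HR$, and its ratio has a closed form.

\begin{proposition}
For $n=3$, the approximation ratio of $\HT$ equals $6-2\sqrt6\approx1.1010$.
\end{proposition}

\begin{proof}
The median of a flat triple is on the majority side of every diameter, so it is optimal by \eqref{eq:cut}. Consider a spread triple with smallest leg $\lambda\in(0,\frac13]$. The social cost of a point is concave on each arc between consecutive reports. It is thus minimized at a report, and the optimum is $1+\lambda$. By \eqref{eq:own}, the mechanism has social cost $1+3H$. Also $1/H\ge1/\lambda+4/(1-\lambda)$, with equality when the other two legs are equal. The worst ratio for a given $\lambda$ is therefore
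\[
1+\frac{2\lambda(1-3\lambda)}{(1+\lambda)(1+3\lambda)} .
\]
This is at most $1+r$ exactly when $(3r+6)\lambda^2+(4r-2)\lambda+r\ge0$. For $r=5-2\sqrt6$ the discriminant $4(r^2-10r+1)$ vanishes, and the double root $(1-2r)/(3r+6)$ lies in $(0,\frac13)$.
\end{proof}

\section{Conclusions}

The Harmonic Thirds mechanism is strategyproof on the cycle and has social cost at most $6/5$ times the optimum for any number $n\ge3$ of agents. This improves the general bounds $7/4$ of \citet{rd25} and $3/2$ of \citet{chan}. The optimal ratio remains open. Remark~\ref{rem:barrier} indicates that going substantially below $6/5$ will take more than new weights for three points. One possible route is to sample more ranks, which calls for good strongly strategyproof rules for four or more agents.

\begin{thebibliography}{99}

\bibitem[Alon et~al.(2009)]{alon}
N.~Alon, M.~Feldman, A.~D. Procaccia, and M.~Tennenholtz.
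Strategyproof approximation mechanisms for location on networks. arXiv:0907.2049, 2009.

\bibitem[Aziz et~al.(2022)]{aziz}
H.~Aziz, A.~Lam, M.~Suzuki, and T.~Walsh.
Random Rank: The one and only strategyproof and proportionally fair randomized facility location mechanism. arXiv:2205.14798, 2022.

\bibitem[Chan et~al.(2026)]{chan}
Chan, Lin, and Wang.
Work on randomized strategyproof facility location on a circle, 2026. Cited as described in Section~1 of \citet{rd26}.

\bibitem[Deza and Laurent(1997)]{deza}
M.~Deza and M.~Laurent.
\emph{Geometry of Cuts and Metrics}. Springer, 1997.

\bibitem[Escoffier et~al.(2011)]{escoffier}
B.~Escoffier, L.~Gourv\`es, K.~T. Nguyen, F.~Pascual, and O.~Spanjaard.
Strategy-proof mechanisms for facility location games with many facilities. In \emph{Algorithmic Decision Theory}, 2011.

\bibitem[Farjoun(2025)]{farjoun}
I.~Farjoun (advised by R.~Meir).
Strategyproof facility location for five agents on a circle using PCD. arXiv:2510.17435, 2025.

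\bibitem[Madow(1949)]{madow}
W.~G. Madow.
On the theory of systematic sampling, II. \emph{Annals of Mathematical Statistics}, 20(3):333--354, 1949.

\bibitem[Meir(2019)]{meir}
R.~Meir.
Strategyproof facility location for three agents on a circle. In \emph{Proc.\ SAGT}, pages 18--33, 2019. arXiv:1902.08070.

\bibitem[Moulin(1980)]{moulin}
H.~Moulin.
On strategy-proofness and single peakedness. \emph{Public Choice}, 35(4):437--455, 1980.

\bibitem[Procaccia and Tennenholtz(2013)]{procaccia}
A.~D. Procaccia and M.~Tennenholtz.
Approximate mechanism design without money. \emph{ACM Transactions on Economics and Computation}, 1(4), 2013.

\bibitem[Rogowski and Dziubi\'nski(2025)]{rd25}
K.~Rogowski and M.~Dziubi\'nski.
Improved approximation ratio for strategyproof facility location on a cycle. In \emph{Proc.\ IJCAI}, pages 4032--4039, 2025. arXiv:2505.12943.

\bibitem[Rogowski and Dziubi\'nski(2026)]{rd26}
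K.~Rogowski and M.~Dziubi\'nski.
Search and verification for strategyproof facility location on metric graphs. arXiv:2611.05092, 2026.

\bibitem[Schummer and Vohra(2002)]{schummer}
J.~Schummer and R.~V. Vohra.
Strategy-proof location on a network. \emph{Journal of Economic Theory}, 104(2):405--428, 2002.

\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Estimating the corrections}

\begin{proof}[Proof (of Lemma~\ref{lem:budget})]
Fix $\theta$ and omit it from the notation. Let $C=\E_T[\eta_T^2]$. In each case below, Lemma~\ref{lem:cuts}(i) and (iv) determine the possible values of $k_T$.

\medskip\noindent\emph{Case $k<1$.} Every spread triple has $k_T=1$, so $C=q\cdot k/q=g(k)$.

\medskip\noindent\emph{Case $k>2$.} Put $x=k-1\in(1,2]$. Every spread triple has $k_T=2$, so $q\le\Pr[k_T=2]=2-x$. Also $h_2(k)=\frac{11}{12}+\frac32x\le\frac{29}{12}x$ and $x(2-x)\le1$. Hence
\[
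C\le(2-x)\Bigl(\frac{29}{12}\Bigr)^2x^2\le7x\le11x-4=g(k).
\]

\medskip\noindent\emph{Case $1\le k\le2$.} Put $x=k-1=\Pr[k_T=2]$. Let $a$ be the probability that $T$ is spread and $k_T=2$, so that $0\le a\le\min\{x,q\}$. With $w=q-a$ and $v=(s-x)_+$,
\[
C=a\Bigl(\frac{11}{12}+\frac32x\Bigr)^2+\frac94\,wv^2 .
\]
We first show that
\begin{equation}\label{eq:amgm}
\frac94\,wv^2\le\frac13\Bigl(\frac43-x-a\Bigr)_+^3 .
\end{equation}
We may assume $v>0$. By the AM--GM inequality, $\frac94WV^2\le\frac13(W+V)^3$ for all $W,V\ge0$. If $q\le\frac56$, then $s=\frac43-q$ and $w+v=\frac43-x-a$, so we take $(W,V)=(w,v)$. If $q>\frac56$, then $s=\frac12$, and we take $(W,V)=(\frac9{16}w,\frac43v)$. Then $WV^2=wv^2$ and, as $a\le x\le1$,
\[
W+V\le\frac9{16}(1-a)+\frac23-\frac43x
=\frac43-x-a+\frac{21a-16x-5}{48}\le\frac43-x-a .
\]
This proves \eqref{eq:amgm}. Therefore $C\le F(a)$, where
\[
F(a)=a\Bigl(\frac{11}{12}+\frac32x\Bigr)^2+\frac13\Bigl(\frac43-x-a\Bigr)_+^3 .
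\]
The function $F$ is convex on $[0,x]$. It thus suffices to compare $F(0)$ and $F(x)$ with $g(k)=1-4x+10x^2$.

At $a=0$,
\[
g(k)-F(0)=\frac{17}{81}-\frac{20}9x+\frac{26}3x^2+\frac13x^3>0,
\]
because the quadratic formed by the first three terms has discriminant $(1200-1768)/243<0$.

At $a=x$, consider the polynomial
\[
P(x)=g(k)-x\Bigl(\frac{11}{12}+\frac32x\Bigr)^2-\frac13\Bigl(\frac43-2x\Bigr)^3
=\frac{17}{81}-\frac{185}{144}x+\frac{23}{12}x^2+\frac5{12}x^3 .
\]
Since $(x-\frac13)^2(x+\frac23)\ge0$, we have $x^3\ge\frac x3-\frac2{27}$. This gives
\[
P(x)\ge Q(x):=\frac{29}{162}-\frac{55}{48}x+\frac{23}{12}x^2 .
\]
The discriminant of $Q$ is $\frac{3025}{2304}-\frac{667}{486}$. It is negative, as the first fraction is below $\frac43$ and the second is above $\frac43$. Thus for $x\le\frac23$ we have $g(k)-F(x)=P(x)>0$.

For $\frac23<x\le1$ we have $\frac{23}{12}x>\frac{55}{48}$, so $Q(x)\ge\frac{29}{162}$. Hence
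\[
g(k)-F(x)=P(x)+\frac13\Bigl(\frac43-2x\Bigr)^3\ge\frac{29}{162}-\frac8{81}>0 .\qedhere
\]
\end{proof}

\end{document}
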